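\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hil}{\mathcal H}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark-b}{Remark B}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[Decay at two times for the BO equation]{On decay at two times and regularity of solutions to the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Linares and Ponce: a solution of the Benjamin-Ono equation which lies in $L^2(|x|^{2\alpha}dx)$ at two different times belongs to $H^\alpha(\R)$. The Lax pair and a lemma on finite differences take the place of weighted energy estimates. One argument covers all $L^2$ solutions and all $\alpha>0$.
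\end{abstract}
\maketitle

\section{Introduction}

We consider real valued solutions of the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_tu+\hil\partial_x^2u+u\partial_xu=0,\qquad x,t\in\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $\hil$ is the Hilbert transform, $\widehat{\hil f}(\xi)=-i\sgn(\xi)\widehat f(\xi)$.

The equation goes back to the work of Benjamin \cite{Ben} and Ono \cite{On} on internal waves in deep water. A Lax pair for it was found by Nakamura \cite{Na} and by Bock and Kruskal \cite{BK}. Global well-posedness in $H^s(\R)$ was proved for $s\ge1$ in \cite{Ta}, for $s\ge 0$ in \cite{IK} (see also \cite{MP,IT}), and for $s>-1/2$ in \cite{KLV}. The following is the only result about the BO equation that we use without proof.

\begin{theorem-a}[\cite{IK,MP}]
The global flow of \eqref{BO} on real data in $H^\infty(\R)$ extends uniquely to a continuous flow on real data in $L^2(\R)$. For every $s\ge0$ and $T>0$, the map $u_0\mapsto u$ is continuous from $H^s(\R)$ into $C([-T,T]:H^s(\R))$.
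\end{theorem-a}

By an \emph{$L^2$ solution} we mean an orbit of this flow. These are the solutions constructed in \cite{MP}. Any solution in $C([0,T]:H^s(\R))$ with $s>3/2$ is the restriction of one of them, by the usual $L^2$ energy estimate for the difference of two solutions.

The study of \eqref{BO} in the spaces $H^s(\R)\cap L^2(|x|^{2r}dx)$ was begun by Iorio \cite{Io} and continued in \cite{FP,FLP}. Those works show that, for regular enough data, decay of order $r<5/2$ is preserved, and so is decay of order $r<7/2$ if the mean is zero. Linares and Ponce proved that, conversely, decay forces regularity.

\begin{theorem-b}[\cite{LP}, Theorem 1.1]
Let $u$ solve \eqref{BO} on $[0,T]$, and suppose that $|x|^\alpha u(\cdot,t_j)\in L^2(\R)$ at two times $0\le t_1<t_2\le T$. Then $u\in C([0,T]:H^\alpha(\R))$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $u$ is the $L^2$ solution of \cite{MP} and $0<\alpha\le1/2$;
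\item[\rm(ii)] $u\in C([0,T]:H^s(\R))$ and $3/2<s<\alpha<7/2$.
\end{enumerate}
\end{theorem-b}

\begin{remark-b}
The proof of (ii) in \cite{LP} splits the range of $\alpha$ into five cases. Each is a chain of weighted energy estimates which relies on fractional commutator bounds and $A_2$ weights. An earlier theorem of this type, for the generalized KdV equation, is in \cite{ILP}. Analogues for the dispersion generalized BO equation were obtained in \cite{FRR,FLMPRR}, by weighted energy estimates and pseudo-differential calculus.
\end{remark-b}

\subsection{Main Result}

\begin{theorem}\label{main}
Let $u$ be an $L^2$ solution of the IVP \eqref{BO} and let $\alpha>0$. If there are times $t_1<t_2$ such that
\begin{equation}\label{decay}
|x|^\alpha u(\cdot,t_j)\in L^2(\R),\qquad j=1,2,
\end{equation}
then $u\in C(\R:H^\alpha(\R))$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
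\item Theorem \ref{main} contains both parts of Theorem B. It also fills the gap between them, which was pointed out in \cite{LP}, and it removes the restriction $\alpha<7/2$. The range $\alpha\ge7/2$ is not vacuous, since some nonzero solutions satisfy \eqref{decay} with $\alpha=4$, see \cite{FLP}.

\item The idea is visible in the linear equation, for which
\begin{equation}\label{linear}
\widehat u(\xi+\sigma,\tau)=e^{-i\tau(\xi+\sigma)^2}\,\widehat u(\xi+\sigma,0),\qquad \xi,\sigma\ge0.
\end{equation}
Decay in $x$ says that high order differences in $\sigma$ of $\widehat u$ are small. If $\xi\sim N$ and the step is $1/(2\tau N)$, the exponential turns by an angle of order one at each step. So the differences can be small at both times only if $\widehat u(\xi,0)$ is small. We show that \eqref{linear} remains true for the BO equation, with $\xi$ replaced by the Lax operator, up to an error which is $O(\sigma^{3/2})$ and as regular as the solution. No weighted norm is estimated at intermediate times.

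\item The use of frequency shifts together with the Lax pair comes from G\'erard's proof of his explicit formula \cite{Ge}. Identity \eqref{shift} below is a version on the line of his commutation formula for the shift on the torus. On the line he works with the generator of the shifts, as does Sun \cite{Su}. The commutator of a finite shift with the Lax operator also appears in \cite[Lemma 3.1]{PT}. Related first order identities are the nonlinear vector field of \cite{IT} and the virial identities of \cite{KLV}. What we add is the passage from these ideas to Theorem \ref{main} through higher order differences.

\item Our proof depends on integrability. Unlike the energy method, it does not apply to other nonlinearities or dispersions.
\end{enumerate}
\end{remarks}

\section{Preliminaries}

It is convenient to work with $q=u/2$, which solves
\begin{equation}\label{q}
\partial_tq+\hil q''+2qq'=0.
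\end{equation}
Primes denote derivatives in $x$, and $D=-i\partial_x$. Let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto the space $L^2_+$ of functions with Fourier transform supported in $[0,\infty)$. Put $H^s_+=H^s(\R)\cap L^2_+$, $q_+=\Pi q$ and $q_-=q-q_+=\overline{q_+}$.

The Toeplitz operator with symbol $b$ is $T_bf=\Pi(bf)$, $f\in L^2_+$. For $b,c\in H^\infty(\R)$ one has $[T_b,D]=iT_{b'}$. Considering Fourier supports, one also has
\begin{equation}\label{product}
T_bT_c=T_{bc}\qquad\text{if $\overline b\in L^2_+$ or $c\in L^2_+$.}
\end{equation}
The Lax pair, in the form used in \cite{Ge} (see also \cite{Wu}), is
\[
L_q=D+T_q,\qquad B_q=T_{q_+'-q_-'}+iT_q^2 .
\]
The symbol $q_+'-q_-'=i\hil q'$ is purely imaginary, so $B_q$ is skew-adjoint. A solution is called \emph{smooth} if its data lie in $H^\infty(\R)$. In that case $q\in C^1(\R:H^n(\R))$ for every $n$.

\subsection{Identities}

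\begin{lemma}\label{identities}
Let $q$ be a smooth solution of \eqref{q}. For $\sigma\ge0$ set
\[
\psi_\sigma=\Pi(e^{-i\sigma x}q),\qquad g_\sigma=(I-\Pi)(e^{-i\sigma x}q_+').
\]
Then
\begin{align}
\partial_tL_q&=[B_q,L_q],\label{lax}\\
\partial_t\psi_\sigma&=B_q\psi_\sigma-i(L_q+\sigma)^2\psi_\sigma-2\Pi(qg_\sigma).\label{shift}
\end{align}
\end{lemma}

\begin{proof}
The well known identity \eqref{lax} follows by adding
\begin{align*}
[B_q,D]&=-T_{\hil q''}-T_{q'}T_q-T_qT_{q'},\\
[B_q,T_q]&=T_{q_+'-q_-'}T_q-T_qT_{q_+'-q_-'}.
\end{align*}
Indeed, by \eqref{product} and \eqref{q} the sum is
\[
-T_{\hil q''}-2T_{q_-'}T_q-2T_qT_{q_+'}=-T_{\hil q''+2qq'}=T_{\partial_tq}.
\]

For \eqref{shift}, apply the map $f\mapsto\Pi(e^{-i\sigma x}f)$ to \eqref{q}. This map annihilates negative frequencies, so it sends $\hil q''$ to $i(D+\sigma)^2\psi_\sigma$. In the nonlinear term write $qq'=qq_+'+q_-'q$ and use
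\[
e^{-i\sigma x}q_+'=i(D+\sigma)\psi_\sigma+g_\sigma,\qquad
\Pi(q_-'e^{-i\sigma x}q)=T_{q_-'}\psi_\sigma .
\]
The result is
\[
\partial_t\psi_\sigma=\big(-i(D+\sigma)^2-2iT_q(D+\sigma)-2T_{q_-'}\big)\psi_\sigma-2\Pi(qg_\sigma).
\]
The operator in parentheses equals $B_q-i(L_q+\sigma)^2$, because
\[
(L_q+\sigma)^2=(D+\sigma)^2+2T_q(D+\sigma)-iT_{q'}+T_q^2.\qedhere
\]
\end{proof}

\subsection{Inequalities}

The first lemma is a standard fact: $L_q$ measures regularity as $D$ does, up to one derivative more than $q$ has.

\begin{lemma}\label{domain}
Let $k\ge0$ be an integer and let $q\in H^k(\R)$ be real. Then $L_q$, with domain $H^1_+$, is self-adjoint and bounded below on $L^2_+$, and
\begin{equation}\label{upper}
\|L_q^kf\|_2\le c_k(1+\|q\|_{H^k})^k\|f\|_{H^k},\qquad f\in H^k_+.
\end{equation}
Moreover, for $\kappa$ large,
\begin{equation}\label{dom}
\Dom\big((L_q+\kappa)^\alpha\big)=H^\alpha_+,\qquad 0\le\alpha\le k+1.
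\end{equation}
\end{lemma}

\begin{proof}
The Leibniz rule and the embedding $H^{3/4}\subset L^\infty$ give
\begin{equation}\label{mult}
\|T_qf\|_{H^j}\le c_j\|q\|_{H^j}\|f\|_{H^{j+3/4}},\qquad j=0,\dots,k.
\end{equation}
This implies \eqref{upper}. It also shows that $T_q(D+\kappa)^{-1}$ has norm $O(\kappa^{-1/4})$ on $H^j_+$. Hence, for all large $\kappa$,
\[
L_q+\kappa=\big(I+T_q(D+\kappa)^{-1}\big)(D+\kappa):H^{j+1}_+\to H^j_+
\]
is an isomorphism for $j=0,\dots,k$. As $L_q$ is symmetric, the case $j=0$ shows that it is self-adjoint and bounded below. Composing the isomorphisms gives \eqref{dom} for $\alpha=k+1$, with equivalent norms. The other values of $\alpha$ follow by complex interpolation with $L^2_+$.
\end{proof}

The second lemma is linear algebra. For a finite sequence $(z_l)$ write $\Delta z_l=z_{l+1}-z_l$.

\begin{lemma}\label{differences}
For each integer $m\ge1$ there are $c,\delta>0$ with the following property. If $\theta\in[1/2,3]$, $|\gamma|\le\delta$, $z=(z_0,\dots,z_{2m-1})\in\C^{2m}$ and $w_l=e^{-i(\theta l+\gamma l^2)}z_l$, then
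\[
|z_0|^2\le c\sum_{l=0}^{m-1}\big(|\Delta^mz_l|^2+|\Delta^mw_l|^2\big).
\]
\end{lemma}

\begin{proof}
The linear map $z\mapsto(\Delta^mz_l,\Delta^mw_l)_{0\le l<m}$ of $\C^{2m}$ into itself depends continuously on $(\theta,\gamma)$. By compactness of $[1/2,3]$, it suffices to show that it is invertible when $\gamma=0$. Put $a=e^{-i\theta}\ne1$. The rows of its matrix are then the coefficient vectors of the polynomials
\[
X^l(X-1)^m,\qquad (aX)^l(aX-1)^m,\qquad 0\le l<m.
\]
A linear relation among them reads $P(X)(X-1)^m=Q(X)(aX-1)^m$ with $\deg P,\deg Q<m$. Since $a\neq1$, the polynomial $(X-1)^m$ divides $Q$. Thus $Q=P=0$.
\end{proof}

\subsection{The dyadic estimate}

Fix a continuous function $\chi$ with $\mathbf 1_{[1,2]}\le\chi\le\mathbf 1_{[1/2,3]}$. The next result bounds the part of $q_+(0)$ on which the Lax operator has size $N$.

\begin{proposition}\label{dyadic}
Let $k\ge0$ be an integer, let $m=k+2$, and let $\tau,M>0$. There are $C,N_0>0$, depending only on $k,\tau,M$, such that the following holds. If $q$ is a smooth solution of \eqref{q} with $\sup_{[0,\tau]}\|q(t)\|_{H^k}\le M$, if $N\ge N_0$, and if $\eta=1/(2\tau N)$, then
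\begin{equation}\label{key}
\big\|\chi(L_{q(0)}/N)\,q_+(0)\big\|_2\le C\sum_{t\in\{0,\tau\}}\big\|(e^{-i\eta x}-1)^mq(t)\big\|_2+CN^{-k-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $L=L_{q(0)}$ and $\chi_N=\chi(L/N)$. The operator $B_{q(t)}$ is bounded on each $H^n_+$ and norm continuous in $t$. Hence the linear ODE
\[
\partial_tU=B_{q(t)}U,\qquad U(0)=I,
\]
has a solution $U(t)$, which is invertible on each $H^n_+$ and unitary on $L^2_+$. By \eqref{lax}, $U(t)^*L_{q(t)}U(t)$ has zero time derivative, so it equals $L$. Then \eqref{shift} becomes
\[
\partial_t(U^*\psi_\sigma)=-i(L+\sigma)^2\,U^*\psi_\sigma-2U^*\Pi(qg_\sigma).
\]
Duhamel's formula gives the nonlinear version of \eqref{linear}:
\begin{equation}\label{duhamel}
e^{-i\tau(L+\sigma)^2}\psi_\sigma(0)=U(\tau)^*\psi_\sigma(\tau)+r_\sigma,
\end{equation}
where
\[
r_\sigma=2\int_0^\tau e^{-i(\tau-t)(L+\sigma)^2}U(t)^*\,\Pi(qg_\sigma)(t)\,dt .
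\]

We first bound $r_\sigma$ for $0\le\sigma\le1$. Since
\[
\widehat{g_\sigma}(\xi)=i(\xi+\sigma)\,\widehat q(\xi+\sigma)\,\mathbf 1_{(-\sigma,0)}(\xi),
\]
the Cauchy-Schwarz inequality gives $\|\partial_x^jg_\sigma\|_\infty\le c\,\sigma^{3/2}\|q\|_2$ for all $j\ge0$. Thus $\|\Pi(qg_\sigma)\|_{H^k}\le C\sigma^{3/2}$ on $[0,\tau]$. Using $L^kU(t)^*=U(t)^*L_{q(t)}^k$ and \eqref{upper}, we get
\begin{equation}\label{error}
\|\chi_Nr_\sigma\|_2\le(2/N)^k\|L^kr_\sigma\|_2\le CN^{-k}\sigma^{3/2}.
\end{equation}

Now choose $N_0$ so that $2m\eta\le1$ and $\tau\eta^2\le\delta$ for $N\ge N_0$, with $\delta$ as in Lemma \ref{differences}. For $0\le l<2m$ set
\[
z_l=\psi_{l\eta}(0),\qquad w_l=e^{-i\tau(L+l\eta)^2}z_l .
\]
By the spectral theorem we may identify $L^2_+$ with a space $L^2(d\mu)$ on which $L$ is multiplication by a real function $\lambda$. There
\[
w_l=e^{-i\tau\lambda^2}e^{-i(\theta l+\gamma l^2)}z_l,\qquad \theta=\lambda/N,\quad\gamma=\tau\eta^2 .
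\]
The factor $e^{-i\tau\lambda^2}$ is unimodular and independent of $l$, so Lemma \ref{differences} applies at each point where $\chi(\lambda/N)\ne0$. Multiplying by $\chi(\lambda/N)^2$ and integrating, we obtain
\begin{equation}\label{spectral}
\|\chi_Nz_0\|_2^2\le c\sum_{l=0}^{m-1}\big(\|\chi_N\Delta^mz_l\|_2^2+\|\chi_N\Delta^mw_l\|_2^2\big).
\end{equation}
Here $z_0=q_+(0)$. By the definition of $\psi_\sigma$ and by \eqref{duhamel},
\begin{align*}
\Delta^mz_l&=\Pi\big(e^{-il\eta x}(e^{-i\eta x}-1)^mq(0)\big),\\
\Delta^mw_l&=U(\tau)^*\,\Pi\big(e^{-il\eta x}(e^{-i\eta x}-1)^mq(\tau)\big)+\Delta^m(r_{l\eta}).
\end{align*}
The operators $\chi_N$, $U(\tau)^*$ and $\Pi$ are contractions, and $\|\chi_N\Delta^m(r_{l\eta})\|_2\le CN^{-k-3/2}$ by \eqref{error}. So \eqref{spectral} yields \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
After a translation in time we may take $t_1=0$ and $t_2=\tau>0$. We use induction on the integer $k\ge0$ for which $k<\alpha\le k+1$. First observe that
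\begin{equation}\label{known}
q=u/2\in C(\R:H^k(\R)).
\end{equation}
For $k=0$ this is part of the hypothesis. For $k\ge1$ it follows from the induction hypothesis, since \eqref{decay} also holds with $k$ in place of $\alpha$. Put $m=k+2$ and $L=L_{q(0)}$.

\smallskip
\noindent\underline{\bf Step 1}. \emph{The estimate \eqref{key} holds for $q$.}
By \eqref{known} and Theorem A, there are smooth solutions $q_n$ converging to $q$ in $C([0,\tau]:H^k(\R))$. They satisfy \eqref{key} with $C$ and $N_0$ independent of $n$. For fixed $N$ the right hand side passes to the limit, because $(e^{-i\eta x}-1)^m$ is a bounded function.

For the left hand side we use \cite[Theorems VIII.25(a) and VIII.20(b)]{RS}: if self-adjoint operators $A_n$ and $A$ have a common core on which $A_nf\to Af$, then $\varphi(A_n)\to\varphi(A)$ strongly for every bounded continuous $\varphi$. By \eqref{mult}, $L_{q_n(0)}f\to Lf$ in $L^2$ for every $f$ in the common domain $H^1_+$. Therefore
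\[
\chi(L_{q_n(0)}/N)\,\Pi q_n(0)\to\chi(L/N)\,q_+(0)\quad\text{in }L^2,
\]
and \eqref{key} holds for $q$.

\smallskip
\noindent\underline{\bf Step 2}. \emph{Summation.}
Let $N$ run over the powers of $2$ with $N\ge N_0$. Since $0<\alpha<m$, summing two geometric series gives
\[
\sum_NN^{2\alpha}\big|e^{-ix/(2\tau N)}-1\big|^{2m}\le\sum_NN^{2\alpha}\min\Big(2,\frac{|x|}{2\tau N}\Big)^{2m}\le C|x|^{2\alpha}.
\]
Also $\sum_NN^{2\alpha-2k-3}<\infty$, since $\alpha\le k+1$. Hence \eqref{key} and \eqref{decay} imply
\[
\sum_NN^{2\alpha}\|\chi(L/N)\,q_+(0)\|_2^2\le C\Big(1+\sum_{t\in\{0,\tau\}}\big\||x|^\alpha q(t)\big\|_2^2\Big)<\infty .
\]
Now $\chi(\lambda/N)=1$ for $\lambda\in[N,2N]$, and $L$ is bounded below. By the spectral theorem and \eqref{dom}, for $\kappa$ large,
\[
q_+(0)\in\Dom\big((L+\kappa)^\alpha\big)=H^\alpha_+ .
\]
Thus $u(\cdot,0)=2\big(q_+(0)+\overline{q_+(0)}\big)\in H^\alpha(\R)$, and Theorem A gives $u\in C(\R:H^\alpha(\R))$. This closes the induction.
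\end{proof}

\end{document}
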